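# Exact Schatten class criteria for Fourier integral operators with amplitudes in mixed modulation spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** For $0<r\le2$ we determine exactly which mixed modulation spaces of amplitudes give Fourier integral operators in the Schatten class $S_r$. The answer covers every ordering of the time-frequency variables and each individual phase in a class that contains all phases with Hessian in $M^{\infty,\min(1,r)}$. No support or nondegeneracy condition is imposed. For $2<r\le\infty$ we solve the same problem for all quadratic phases. In that range we also solve it for every nondegenerate phase without auxiliary variables, in all 24 block orderings.

## 1. Introduction

### 1.1 Setting

Let $d\ge1$, $m\ge0$, $n=2d+m$ and $N=2n$. Write $z=(x,y,\theta)\in\mathbb R^d\times\mathbb R^d\times\mathbb R^m$, with dual variable $\zeta=(u,v,w)$. We study the operator on $L^2(\mathbb R^d)$ given by
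$$
(T_\psi b)f(x)=\iint b(x,y,\theta)e^{i\psi(x,y,\theta)}f(y)\,dy\,d\theta .
$$
For $m=0$, composing with the Fourier transform gives the operators $\int b(x,\xi)e^{i\psi(x,\xi)}\hat f(\xi)\,d\xi$. The phase $x\cdot y$ then gives pseudodifferential operators.

An *ordering* is an enumeration $X_1,\dots,X_N$ of the scalar coordinates of $X=(z,\zeta)$. For $\mathbf p\in(0,\infty]^N$, let $\|\cdot\|_{\mathbf p}$ be the iterated norm with exponent $p_j$ in $X_j$, where $X_1$ is innermost. The *mixed modulation space* $M^{\mathbf p}$ consists of the tempered distributions whose short-time Fourier transform has finite $\|\cdot\|_{\mathbf p}$.

In examples we list variables and exponents from the inside out. Thus the usual space $M^{p,q}$ is $M(z{:}p;\ \zeta{:}q)$. The class $S_\infty$ consists of all bounded operators.

### 1.2 Previous results

Bishop [2], building on [1], proved that $T_\psi b\in S_r$ for $1\le r\le2$ and $m=d$ in three cases:

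* **(B1)** $b\in M(x,u{:}2;\ y,v{:}r;\ \theta{:}1;\ w{:}\infty)$ has compact support, and $\psi''\in M^{\infty,1}$.
* **(B2)** $b\in M(w{:}\infty;\ x,u{:}2;\ y,v{:}r;\ \theta{:}1)$, and $\psi$ is quadratic with $\psi_{xy}=0$.
* **(B3)** $b\in M(w{:}\infty;\ u{:}2;\ x,y,v{:}r;\ \theta{:}1)$, and $\psi$ is quadratic.

The same holds for $m=0$, and with $(x,u)$ and $(y,v)$ interchanged. The sharpness results in [2] concern the orderings in (B1) and (B2), and show failure for *some* phase.

Concetti, Garello and Toft [4, 5], extending Boulkhemair's $L^2$ theorem [3], treat nondegenerate phases with $\psi''\in M^{\infty,1}$. They give sufficient conditions for $S_r$, $1\le r\le\infty$, in terms of $M^{r,1}$ and certain mixed spaces with frequency exponent at most $\min(r,r')$. Öztop, Toft and Üster [6] recently gave Orlicz extensions.

For pseudodifferential operators, Toft [7] proved that $M^{r,r}$ gives $S_r$ for $0<r\le2$, and that this is sharp among the spaces $M^{p,q}$. Sharp boundedness results for symbols in $M^{p,q}$ are in [9, 10]. Boundedness for some permuted mixed norms is studied in [11].

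To my knowledge, no classification over all orderings was known, even for pseudodifferential operators.

### 1.3 The main theorem

Fix $0<s\le1$. **Throughout, $r$ and all $p_j$ lie in $[s,\infty]$, and $\psi$ belongs to the class $\mathcal P_s$** of sums of real functions
$$
\psi=\phi+h,\qquad \phi\in C^\infty,\quad \partial^\alpha\phi\in L^\infty\ \ (|\alpha|\ge2),\qquad h\in M^{\infty,s}.
$$
In the Banach range one takes $s=1$. By Lemma 6 below, $\mathcal P_s$ contains every real $\psi$ with $\psi''\in M^{\infty,s}$. It also contains nowhere differentiable phases such as $\sum_k2^{-k/2}\cos(2^kz_1)$.

The kernel of $T_\psi b$ is defined as
$$
\lim_{\varepsilon\to0}\int e^{i\psi}b\,\rho(\varepsilon\theta)\,d\theta\quad\text{in }\mathscr D'(\mathbb R^{2d}),
$$
where $\rho\in C_c^\infty(\mathbb R^m)$ and $\rho(0)=1$. We call $\mathbf p$ **$r$-admissible** if for every $b\in M^{\mathbf p}$ this limit exists, is independent of $\rho$, and satisfies $\|T_\psi b\|_{S_r}\lesssim\|b\|_{M^{\mathbf p}}$.

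Choose any $\gamma=(\gamma_x,\gamma_y,\gamma_\theta):\mathbb Z^n\to\mathbb Z^n$ such that $\gamma-\nabla\phi$ is bounded. This map is Lipschitz. For $\lambda=(z,\zeta)\in\mathbb Z^N$ put
$$
R(\lambda)=(x,u+\gamma_x(z)),\qquad C(\lambda)=(y,v+\gamma_y(z)),\qquad W(\lambda)=w+\gamma_\theta(z),
\tag{1}
$$
and let $\Sigma=\{\lambda\in\mathbb Z^N:W(\lambda)=0\}$.

A *$j$-fan* is a finite subset of $\Sigma$ whose points agree in the coordinates $X_{j+1},\dots,X_N$ and have pairwise distinct coordinates $X_j$. A level $j$ may have the following properties:

* **(F)** There are arbitrarily large $j$-fans.
* **(D)** There are arbitrarily large $j$-fans on which $R$ and $C$ are both injective.
* **(I)** There are arbitrarily large $j$-fans on which $R$ and $C$ are both constant.

Attach the number $2$ to (F), the number $r$ to (D), and the number $1$ to (I). Let $p_j^*(r)$ be the smallest number attached to a property of level $j$, or $\infty$ if level $j$ has none of them.

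**Theorem 1.** *Let $0<r\le2$. For every phase and every ordering, $\mathbf p$ is $r$-admissible if and only if $p_j\le p_j^*(r)$ for all $j$.*

For $m=0$ the criterion has a closed form.

**Corollary 2.** *Let $m=0$ and $0<r\le2$. Let $j_0$ be the largest $j\ge0$ for which one of the following holds:*

1. *$X_1,\dots,X_j$ are all coordinates of $(x,u)$, and $\nabla_y\phi$ changes by a uniformly bounded amount when only these coordinates vary.*
2. *$X_1,\dots,X_j$ are all coordinates of $(y,v)$, and $\nabla_x\phi$ changes by a uniformly bounded amount when only these coordinates vary.*

*Then $\mathbf p$ is $r$-admissible if and only if $p_j\le2$ for $j\le j_0$ and $p_j\le r$ for $j>j_0$.*

So for $m=0$ and $r<2$, compact support can be deleted from (B1) exactly when $\sup_{x,x',y}|\nabla_y\phi(x,y)-\nabla_y\phi(x',y)|<\infty$. A different global space works for all phases.

**Corollary 3.** *Let $0<r\le2$, $m\ge0$ and $s=\min(1,r)$. For every $\psi\in\mathcal P_s$, the map*
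$$
T_\psi:\ M(u{:}2;\ v{:}r;\ w{:}\infty;\ x,y{:}r;\ \theta{:}s)\longrightarrow S_r
\tag{2}
$$
*is bounded. If $\nabla_y\phi$ has uniformly bounded oscillation in $x$, then $T_\psi$ is also bounded from $M(w{:}\infty;\ x,u{:}2;\ y,v{:}r;\ \theta{:}s)$ to $S_r$.*

The single space in (2) contains all the amplitudes in (B1) and (B3), and (2) needs neither compact support nor a quadratic phase. The second assertion extends (B2).

### 1.4 Quadratic phases, all Schatten exponents

Let $\phi$ be a polynomial of degree at most two, with Hessian $H$. Define linear maps $\mathbf R,\mathbf C,\mathbf W$ by putting $Hz$ in place of $\gamma(z)$ in (1). Set
$$
\Gamma=\ker\mathbf W,\qquad \Gamma_j=\{X\in\Gamma:X_k=0\text{ for }k>j\},\qquad J=\{j:\Gamma_j\ne\Gamma_{j-1}\}.
$$
We regard $\mathbf R$ and $\mathbf C$ as maps on $\Gamma$.

Lemma 9 constructs a *normal form*. This consists of a basis $f_j\in\Gamma_j\setminus\Gamma_{j-1}$ $(j\in J)$ of $\Gamma$, together with a partition of $J$ into sets $J_0,J_+,J_-$ and pairs $(i,j)$, $i<j$, called *arcs*. The requirement is that, in the coordinates $X=\sum t_jf_j$, the maps $\mathbf R$ and $\mathbf C$ have the same kernels as, respectively,
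$$
R'(t)=\big((t_j)_{j\in J_+},\,(t_i)_{(i,j)\text{ arc}}\big),\qquad
C'(t)=\big((t_j)_{j\in J_-},\,(t_i+t_j)_{(i,j)\text{ arc}}\big).
\tag{3}
$$

**Theorem 4.** *Let $\phi$ have degree at most two, and let $m$ and the ordering be arbitrary.*

*(a) For $0<r\le2$, $\mathbf p$ is $r$-admissible if and only if, for every $j\in J$:*

* *$p_j\le2$;*
* *$p_j\le1$ if $j\in J_0$;*
* *$p_j\le r$ if neither $\mathbf R$ nor $\mathbf C$ vanishes identically on $\Gamma_j$.*

*(b) For $2\le r\le\infty$, $\mathbf p$ is $r$-admissible if and only if:*

* *$p_j\le1$ on $J_0$, and $p_j\le2$ on $J_+\cup J_-$;*
* *$p_i\le r$ and $p_j\le2$ for every arc $(i,j)$;*
* *$1/p_k+1/p_j\ge1$ for all arcs $(i,j)$ and $(k,l)$ with $i\le k<l\le j$, including equal arcs.*

### 1.5 Nondegenerate phases

A *block ordering* for $m=0$ orders the four blocks $x,y,u,v$, with one exponent for each block. We write $v\prec x$ if $v$ comes before $x$, that is, further inside.

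**Theorem 5.** *Let $m=0$, $\psi''\in M^{\infty,s}$ and $\inf|\det\psi_{xy}|>0$. Let $2\le r\le\infty$. For a block ordering, $(p_x,p_y,p_u,p_v)$ is $r$-admissible if and only if:*

1. *$p_x,p_y\le r$ and $p_u,p_v\le2$;*
2. *$1/p_x+1/p_v\ge1$ and $1/p_y+1/p_u\ge1$;*
3. *$p_x\le2$ if $v\prec x$, and $p_y\le2$ if $u\prec y$;*
4. *$1/p_y+1/p_v\ge1$ for the ordering $(x,y,u,v)$, and $1/p_x+1/p_u\ge1$ for the ordering $(y,x,v,u)$.*

Necessity is asserted for each individual phase.

For $r>2$, we do not classify the cases outside Theorems 4 and 5. We also do not consider the weights and Orlicz norms of [5, 6].

## 2. Preliminaries

We use the following standard facts.

* Both $\|\cdot\|_{\mathbf p}^s$ and $\|\cdot\|_{S_r}^s$ are subadditive. In particular, $\|c*\kappa\|_{\mathbf p}\le\|c\|_{\mathbf p}\|\kappa\|_{\ell^s}$ on $\mathbb Z^N$.
* Schatten quasi-norms are lower semicontinuous under weak operator convergence.
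* Finite-dimensional mixed $\ell^p$ norms and Schatten norms with exponents in $[1,\infty]$ interpolate in the usual way by the complex method.
* A discrete mixed norm does not increase when an exponent is raised. By Minkowski's inequality, it does not increase when a variable moves inward past a variable whose exponent is at least as large.

Choose a real $g\in C_c^\infty((-\pi,\pi)^n)$ with $\sum_{z\in\mathbb Z^n}g(t-z)^2=(2\pi)^{-n}$. The functions
$$
g_\lambda(t)=e^{i\zeta\cdot(t-z)}g(t-z),\qquad \lambda=(z,\zeta)\in\mathbb Z^N,
$$
form a Parseval frame. By [8, Theorem 3.7], for every ordering and all exponents,
$$
b=\sum_\lambda\langle b,g_\lambda\rangle g_\lambda\ \text{ in }\mathscr S',\qquad
\|b\|_{M^{\mathbf p}}\asymp\|(\langle b,g_\lambda\rangle)_\lambda\|_{\mathbf p}.
\tag{4}
$$

**Lemma 6.** *(a) If $h\in M^{\infty,s}$, multiplication by $e^{ih}$ is an automorphism of $M^{\mathbf p}$.*

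*(b) If $\psi$ is real and $\psi''\in M^{\infty,s}$, then $\psi\in\mathcal P_s$, with a decomposition in which $\nabla h$ is bounded.*

*Proof.* (a) The number $\langle g_\mu g_\lambda,g_\nu\rangle$ vanishes unless the three positions are within a fixed distance of each other. It decays rapidly in $\zeta_\nu-\zeta_\lambda-\zeta_\mu$.

Let $c$ be the coefficient sequence of $b$, and put $a(\zeta)=\sup_z|\langle h,g_{(z,\zeta)}\rangle|$. The coefficients of $hb$ are then dominated by a multiple of $|c|*\kappa$, where
$$
\kappa(z,\zeta)=\mathbf 1_{|z|\le B}\,(a*\langle\cdot\rangle^{-K})(\zeta),
$$
with $B$ fixed and $K$ arbitrarily large. Hence $\|hb\|_{M^{\mathbf p}}\lesssim\|h\|_{M^{\infty,s}}\|b\|_{M^{\mathbf p}}$. In particular $M^{\infty,s}$ is a unital quasi-Banach algebra, and the power series shows that it contains $e^{\pm ih}$.

(b) Take a real even $\sigma\in C_c^\infty$ equal to $1$ near $0$, and put $\phi=\sigma(D)\psi$. Since $\psi''$ is bounded, so are all derivatives of $\phi$ of order at least two. Moreover
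$$
h=\psi-\phi=\tau(D)\Delta\psi,\qquad \tau(\zeta)=(\sigma(\zeta)-1)/|\zeta|^2 .
$$
The functions $\tau$ and $\zeta_k\tau$ are bounded together with all their derivatives. By integration by parts, the corresponding Fourier multipliers have matrices in the frame $(g_\lambda)$ that decay rapidly off the diagonal. Thus $h,\nabla h\in M^{\infty,s}\subset L^\infty$. ∎

## 3. An equivalent matrix problem

Let $E_{a,a'}$ denote the matrix units. For finitely supported $c:\Sigma\to\mathbb C$, extended by zero to $\mathbb Z^N$, put
$$
A(c)=\sum_{\lambda\in\Sigma}c_\lambda E_{R(\lambda),C(\lambda)}.
$$

**Proposition 7.** *For $0<r\le\infty$, $\mathbf p$ is $r$-admissible if and only if*
$$
\|A(c)\|_{S_r}\lesssim\|c\|_{\mathbf p}\quad\text{for all finitely supported }c:\Sigma\to\mathbb C.
\tag{5}
$$

The proof linearizes the phase on unit cubes, as in [3, 12].

*Proof.* By Lemma 6(a) we may assume $\psi=\phi$. Put $\phi_z(t)=\phi(z+t)-\gamma(z)\cdot t$. All derivatives of $\phi_z$ of positive order are bounded on compact sets, uniformly in $z$.

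*Sufficiency of (5).* We have
$$
e^{i\phi(t)}g_\lambda(t)=e^{i(\zeta+\gamma(z))\cdot(t-z)}\,(ge^{i\phi_z})(t-z).
\tag{6}
$$
Choose $\chi\in C_c^\infty((-\pi,\pi))$ with $\chi^{\otimes n}=1$ on $\operatorname{supp}g$. Fourier expansion gives
$$
(ge^{i\phi_z})(t)=\chi^{\otimes n}(t)\sum_{k\in\mathbb Z^n}\beta_k(z)e^{ik\cdot t},
$$
where $\sup_z|\beta_k(z)|$ decays rapidly in $k$. Split $k=(k_1,k_2,k_3)$ in the same way as $z$.

For $k'\in\mathbb Z^d$ define $U_{k'}:\ell^2(\mathbb Z^{2d})\to L^2(\mathbb R^d)$ by
$$
U_{k'}e_{(a,\xi)}(t)=e^{i(\xi+k')\cdot(t-a)}\chi^{\otimes d}(t-a).
$$
These operators are uniformly bounded, by Parseval's identity and bounded overlap of the supports. Let $\kappa(l)=\int\chi^{\otimes m}(\theta)e^{il\cdot\theta}\,d\theta$, which decays rapidly.

For a finite sum $b=\sum_{\lambda\in\mathbb Z^N}c_\lambda g_\lambda$, integrating (6) in $\theta$ gives
$$
T_\phi b=\sum_{k\in\mathbb Z^n}\sum_{l\in\mathbb Z^m}\kappa(l+k_3)\,U_{k_1}A(c^{k,l})U_{k_2}^{\mathsf T}.
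$$
Here $\mathsf T$ denotes the transpose, and $c^{k,l}_\lambda=\beta_k(z)c_{(z,u,v,w+l)}$ for $\lambda\in\Sigma$. By (5) and $s$-subadditivity,
$$
\|T_\phi b\|_{S_r}\lesssim\|c\|_{\mathbf p}.
\tag{7}
$$

Now let $b\in M^{\mathbf p}$ have coefficients $c$ as in (4). Apply (5) to $|c|$ restricted to finite subsets of one fibre of $(R,C,W)$, after a translation in $w$. It follows that the sum of $|c_\lambda|$ over each such fibre is $\lesssim\|c\|_{\mathbf p}$.

For $F\in C_c^\infty(\mathbb R^{2d})$, formula (6) and integration by parts give
$$
\Big|\int e^{i\phi}g_\lambda\,F(x,y)\rho(\varepsilon\theta)\,dx\,dy\,d\theta\Big|\lesssim_{F,\rho,K}\langle(R,C,W)(\lambda)\rangle^{-K}
$$
for every $K$, uniformly in $0\le\varepsilon\le1$. By dominated convergence, the kernel of $T_\phi b$ exists and is independent of $\rho$. It is also the limit in $\mathscr D'$ of the kernels for the finite partial sums of (4). By (7) and weak lower semicontinuity, $\mathbf p$ is $r$-admissible.

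*Necessity of (5).* After splitting $c$ into boundedly many pieces, we may assume that $x$ and $y$ each lie in one coset of $7\mathbb Z^d$ on its support. Take $0\le\eta\in C_c^\infty((-7/2,7/2))$ equal to $1$ on $[-\pi,\pi]$, and put
$$
b(t)=\sum_{\lambda\in\Sigma}c_\lambda e^{i\zeta\cdot(t-z)}(\eta^{\otimes n}e^{-i\phi_z})(t-z).
$$
The functions $\eta^{\otimes n}e^{-i\phi_z}$ form a bounded family in $C_c^\infty$. Hence $|\langle b,g_\mu\rangle|\lesssim_K\sum_\lambda|c_\lambda|\langle\lambda-\mu\rangle^{-K}$, and so $\|b\|_{M^{\mathbf p}}\lesssim\|c\|_{\mathbf p}$.

Since $W=0$ on $\Sigma$,
$$
T_\phi b=\Big(\int\eta\Big)^m UA(c)U^{\mathsf T},
$$
where $U$ is $U_0$ with $\eta$ in place of $\chi$. On sequences whose position index lies in one coset of $7\mathbb Z^d$, the operator $U$ is bounded below, by disjointness of supports and Parseval's identity. It therefore has a bounded left inverse there. Thus $\|A(c)\|_{S_r}\lesssim\|T_\phi b\|_{S_r}\lesssim\|c\|_{\mathbf p}$. ∎

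## 4. The range $r\le2$

Theorem 1 follows from Proposition 7 and the next statement.

**Proposition 8.** *Let $\Sigma\subset\mathbb Z^N$ be any set, let $R,C$ be any maps on $\Sigma$, and let $0<r\le2$. Then (5) holds if and only if $p_j\le p_j^*(r)$ for all $j$.*

*Proof. Necessity.* Let $c$ be the indicator of a $j$-fan of size $L$, so that $\|c\|_{\mathbf p}=L^{1/p_j}$. The entries of $A(c)$ are nonnegative integers with sum $L$. Hence
$$
\|A(c)\|_{S_r}\ge\|A(c)\|_{S_2}\ge L^{1/2}.
$$
If $R$ and $C$ are both injective on the fan, then $\|A(c)\|_{S_r}=L^{1/r}$. If both are constant, then $\|A(c)\|_{S_r}=L$. Letting $L\to\infty$ gives the three restrictions.

*Sufficiency.* For $1\le r\le2$, each $1/p_j^*(r)$ is an affine function of $1/r$. By interpolation it suffices to treat $r\le1$ and $r=2$.

A *$j$-node* is a nonempty subset of $\Sigma$ obtained by fixing $X_{j+1},\dots,X_N$. Its *children* are the $(j-1)$-nodes it contains. Thus a $j$-fan chooses at most one point from each child of one $j$-node.

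Fix a $j$-node, and let $A_k$ be the matrix of $c$ restricted to its $k$-th child. We claim that, uniformly in the node,
$$
\Big\|\sum_kA_k\Big\|_{S_r}\lesssim\big\|(\|A_k\|_{S_r})_k\big\|_{\ell^{p_j^*(r)}}.
\tag{8}
$$
Iterating (8) over $j=N,\dots,1$ proves (5).

If (F) fails, the number of children is bounded and (8) is immediate. So assume (F). Put $q=1$ if (I) holds, and $q=2$ otherwise. For every set $\mathcal K$ of children,
$$
\Big\|\sum_{k\in\mathcal K}A_k\Big\|_{S_2}\lesssim\big\|(\|A_k\|_{S_2})_{k\in\mathcal K}\big\|_{\ell^q}.
\tag{9}
$$
For $q=1$ this is the triangle inequality. If (I) fails, only boundedly many children contribute to any one matrix entry, and (9) follows from Cauchy–Schwarz. This proves (8) for $r=2$.

Let $r\le1$. If (D) holds, then $p_j^*(r)=r$, and (8) is the subadditivity of $\|\cdot\|_{S_r}^r$.

If (D) fails, then $p_j^*(r)=q$. Choose in the node a maximal fan $G$ on which $R$ and $C$ are both injective. Its size is bounded by a constant $B$ independent of the node. Let $\mathcal K$ be the set of children disjoint from $G$.

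By maximality, every point $\lambda$ of a child in $\mathcal K$ satisfies $R(\lambda)\in R(G)$ or $C(\lambda)\in C(G)$. So $\sum_{k\in\mathcal K}A_k$ is supported in a union of at most $B$ rows and $B$ columns, and it has rank at most $2B$. By (9) and $\|A_k\|_{S_2}\le\|A_k\|_{S_r}$,
$$
\Big\|\sum_{k\in\mathcal K}A_k\Big\|_{S_r}\le(2B)^{1/r-1/2}\Big\|\sum_{k\in\mathcal K}A_k\Big\|_{S_2}\lesssim\big\|(\|A_k\|_{S_r})_k\big\|_{\ell^q}.
$$
At most $B$ children remain, so (8) follows. ∎

**Proof of Corollary 2.** Here $\Sigma=\mathbb Z^N$ and $(R,C)$ is injective. So (F) holds and (I) fails at every level. We show that (D) holds exactly when $j>j_0$.

By symmetry, suppose that $X_j$ is a coordinate of $(x,u)$. By (1), $j\le j_0$ if and only if the images of the $j$-nodes under $C$ have uniformly bounded diameter. In that case (D) fails.

Otherwise, fix $L$. Each node is connected by unit steps, and $C$ is Lipschitz. Hence some node contains $L$ points whose $C$-values are pairwise as far apart as we wish.

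Both $X_j$ and $R$ are injective on every lattice line in the direction $X_j$. We can therefore move the points one at a time, each by at most $2L$ in that direction, so that their $X_j$-values and their $R$-values become pairwise distinct. If the initial separation was large enough, their $C$-values remain distinct. Thus (D) holds. ∎

**Proof of Corollary 3.** A point of $\Sigma$ is determined by $(R,C,\theta)$. In both orderings $\theta$ comes last, so (I) fails at all other levels. Thus $p_j^*\ge r$ at those levels, and $p_j^*\ge s$ at the $\theta$-levels.

At the $w$-levels, $z$ is fixed on each node and determines $w$. So (F) fails and $p_j^*=\infty$.

At the $u$-levels of (2), $C$ is constant on nodes. So (D) fails and $p_j^*\ge2$. At the $(x,u)$-levels of the second space, $C$ takes boundedly many values on each node, and the same conclusion holds. Now apply Theorem 1. ∎

We check the inclusions stated after Corollary 3. The space in (B3) embeds in the space in (2), by moving $u$ and $v$ inward with Minkowski's inequality. For compactly supported $b$, only finitely many positions $z$ occur in (4). Membership in the space in (B1) and in the space in (2) then both mean that, at each of these positions, the coefficients have finite norm $(u{:}2;\ v{:}r;\ w{:}\infty)$.

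## 5. Quadratic phases

### 5.1 Reduction to the normal form

The signs and arcs in (3) are the *clans* of Matsuki–Oshima and Yamamoto, which classify $GL_a\times GL_b$ orbits on flag varieties; see [13]. We give a direct construction over $\mathbb R$.

**Lemma 9.** *A normal form (3) exists.*

*Proof.* The map $(\mathbf R,\mathbf C,\theta):\Gamma\to\mathbb R^{4d+m}$ is an isomorphism. Put $K=\ker\mathbf R\cap\ker\mathbf C$. Then
$$
V=\Gamma/K=(\ker\mathbf C/K)\oplus(\ker\mathbf R/K).
$$
Let $\Pi$ be the projection onto the second summand along the first.

Let $J_0$ be the set of indices at which $K\cap\Gamma_j$ increases. For these indices choose $f_j\in(K\cap\Gamma_j)\setminus\Gamma_{j-1}$. The image of the flag $(\Gamma_j)$ in $V$ increases exactly on $J\setminus J_0$.

We claim the following, for any idempotent $\Pi$ on a space $V$ with a complete flag $(V_j)$. There is a basis $f_j\in V_j\setminus V_{j-1}$ whose indices split into

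* singletons $j$ with $\Pi f_j=0$, which form $J_+$;
* singletons $j$ with $\Pi f_j=f_j$, which form $J_-$;
* pairs $i<j$ with $\Pi f_i=\Pi f_j=f_j$.

Given the claim, we lift this basis to the corresponding spaces $\Gamma_j$. Computing $\ker(1-\Pi)$ and $\ker\Pi$ then gives (3).

We prove the claim by induction on $\dim V$. Let $f_1$ span $V_1$, and put $U=\operatorname{span}(f_1,\Pi f_1)$. If $\dim U=1$, the index $1$ is a singleton. Otherwise pair it with the least $j$ such that $\Pi f_1\in V_j$, and put $f_j=\Pi f_1$.

The flag in $V/U$ increases exactly at the remaining indices. Apply the induction hypothesis to $V/U$, and lift the resulting vectors $\bar f_k$ to $f_k\in V_k$. For $\epsilon\in\{0,1\}$,
$$
U\cap\operatorname{ran}(\Pi-\epsilon)=(\Pi-\epsilon)U=\mathbb R\,(\Pi-\epsilon)f_1 .
$$
So whenever $(\Pi-\epsilon)\bar f_k=0$, adding a multiple of $f_1$ to $f_k$ gives $(\Pi-\epsilon)f_k=0$. After this, for each pair $k<l$ of the quotient we have $\Pi f_k-f_l\in U\cap\operatorname{ran}\Pi=\mathbb R\,\Pi f_1$. Adding a multiple of $f_1$ to $f_k$ gives $\Pi f_k=f_l$. ∎

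We take $\gamma(z)=\lfloor Hz\rfloor$, rounding each coordinate down.

**Lemma 10.** *Inequality (5) is equivalent to the same inequality on $\mathbb Z^J$, with the maps $R',C'$ and the exponents $(p_j)_{j\in J}$.*

*Proof.* Define $\lambda:\Gamma\to\Sigma$ by rounding $z,u,v$ down and then choosing $w$ so that $W=0$. Define $\tau:\Gamma\to\mathbb Z^J$ by rounding the coordinates $t_j$ down. Both maps are onto, and $\lambda(X)-X$ is bounded. Consider the following pairs of maps on $\Gamma$:
$$
(R\circ\lambda,\ R'\circ\tau),\qquad(C\circ\lambda,\ C'\circ\tau),\qquad\big((\lambda_k)_{k>j},\ (\tau_k)_{k\in J,\,k>j}\big)\quad(0\le j<N).
$$
In each pair, the two maps are lattice-valued bounded perturbations of linear maps with the same kernel. So each fibre of one map meets boundedly many fibres of the other. The bipartite graph of intersecting fibres has bounded degree, and is therefore a finite union of matchings.

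Taking a common refinement over all pairs, we partition $\Gamma$ into finitely many sets $\Omega$ on which the two maps of each pair have the same fibres.

For each $\Omega$, the rule $\lambda(X)\mapsto\tau(X)$ is a bijection $\lambda(\Omega)\to\tau(\Omega)$ that preserves the nodes at every level. At levels outside $J$, each node of $\lambda(\Omega)$ has one child. So the bijection preserves mixed norms. It also preserves the associated matrices, up to relabelling rows and columns.

The finitely many sets $\lambda(\Omega)$ cover $\Sigma$, and the sets $\tau(\Omega)$ cover $\mathbb Z^J$. Splitting a sequence among these sets proves both implications. ∎

**Proof of Theorem 4(a).** Apply Proposition 8 on $\mathbb Z^J$. Every level has (F). The pair $(R',C')$ determines the coordinates outside $J_0$ and does not depend on those in $J_0$. So (I) holds exactly on $J_0$.

If $\mathbf R$ or $\mathbf C$ vanishes on $\Gamma_j$, then $R'$ or $C'$ is constant on $j$-nodes, and (D) fails. Otherwise there is an integer vector $t$, supported in the indices at most $j$, such that $t_j$, $R't$ and $C't$ are all nonzero. Its multiples give (D). ∎

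### 5.2 Two block inequalities

Part (a) of the next lemma is classical; see [14]. All families are finite, and all spaces may be taken finite-dimensional.

**Lemma 11.** *Let $2\le P\le r\le\infty$.*

*(a) If the operators $B_k$, or their adjoints, have pairwise orthogonal ranges, then*
$$
\Big\|\sum_kB_k\Big\|_{S_r}\le\Big(\sum_k\|B_k\|_{S_r}^2\Big)^{1/2}.
$$

*(b) Let $V_a$ be isometries with pairwise orthogonal ranges. Let $U_{a,k}$ be isometries such that $U_{a,k}$ and $U_{a',k'}$ have orthogonal ranges whenever exactly one of the equalities $a=a'$, $k=k'$ holds. Then*
$$
\Big\|\sum_{a,k}V_aB_{a,k}U_{a,k}^*\Big\|_{S_r}\le\Big\|\,\big\|\,\|B_{a,k}\|_{S_r}\big\|_{\ell^P_a}\Big\|_{\ell^{P'}_k}.
$$

*Proof.* (a) If the ranges are orthogonal, then $|\sum B_k|^2=\sum|B_k|^2$, and we use the triangle inequality in $S_{r/2}$. The other case follows by taking adjoints.

(b) For $P=2$, apply (a) first in $a$ and then in $k$. For $P=r=\infty$, the sum over $a$ with $k$ fixed is an orthogonal direct sum, and we use the triangle inequality in $k$. Interpolation between the points $(1/P,1/r)=(\frac12,\frac12)$, $(\frac12,0)$ and $(0,0)$ gives the rest. ∎

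### 5.3 Proof of Theorem 4(b)

By Proposition 7 and Lemma 10, we may work on $\mathbb Z^J$.

*Necessity.* Test on the indicator of $L$ points of the $t_j$-axis. The matrix is

* a single entry equal to $L$, if $j\in J_0$;
* an identity matrix of size $L$, if $j$ is the left end of an arc;
* a row or column of $L$ ones, in all other cases.

This gives the first two groups of conditions.

For arcs with $i\le k<l\le j$, take the indicator of the points
$$
t_i=t_k=a,\qquad t_l=t_j=a'-a\qquad(1\le a,a'\le L),
$$
with all other coordinates zero. Its matrix is the $L\times L$ matrix of ones, which has Schatten norm $L$. Its mixed norm is at most $L^{1/p_k}(2L)^{1/p_j}$. Hence $1/p_k+1/p_j\ge1$.

*Sufficiency.* For an arc $\alpha=(i,j)$, let $P_\alpha$ be the maximum of $2$ and the numbers $p_k$ over all arcs $(k,l)$ with $i\le k<l\le j$. Then
$$
2\le P_\alpha\le r,\qquad p_i\le P_\alpha,\qquad p_j\le P_\alpha'.
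$$
Also $P_\beta\le P_\alpha$ whenever $\beta$ is nested in $\alpha$.

By raising exponents, we may assume that $(p_i,p_j)=(P_\alpha,P'_\alpha)$ on each arc, that $p_j=2$ on $J_\pm$, and that $p_j=1$ on $J_0$. Summing $c$ over the variables in $J_0$ leaves the matrix unchanged. By Minkowski's inequality it does not increase the norm. So we may assume $J_0=\emptyset$.

Process the arcs in the order of their left ends. When we reach $\alpha=(i,j)$, each variable currently between $i$ and $j$ is of one of two kinds:

* a singleton or a left end, with exponent at least $2$;
* the right end of an arc $\beta$ nested in $\alpha$, with exponent $P'_\beta$.

In both cases its exponent is at least $P'_\alpha$. We may therefore move $j$ inward until it directly follows $i$, without increasing the norm.

At the end, the ordering consists of consecutive blocks, each a singleton or an arc. By (3), the matrix unit multiplying $c_t$ is a tensor product over these blocks. Its factors are $e_{t_j}$ for $j\in J_+$, $e_{t_j}^*$ for $j\in J_-$, and $E_{t_i,t_i+t_j}$ for an arc $(i,j)$.

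Remove the blocks from the outside in. For a singleton use Lemma 11(a). For an arc use Lemma 11(b), with $V_a=e_a\otimes I$ and $U_{a,k}=e_{a+k}\otimes I$. The result is (5). ∎

## 6. Proof of Theorem 5

By Lemma 6(b) we may take $\gamma=\lfloor\nabla\psi\rfloor$. Write $\alpha=\gamma_x$ and $\beta=\gamma_y$, so that
$$
R=(x,u+\alpha(x,y)),\qquad C=(y,v+\beta(x,y)).
$$
The matrices $\psi_{xy}$ and $\psi_{xy}^{-1}$ are bounded. By Hadamard's global inverse function theorem, $y\mapsto\nabla_x\psi(x,y)$ and $x\mapsto\nabla_y\psi(x,y)$ are uniformly bi-Lipschitz bijections of $\mathbb R^d$.

Fix a large integer $D$, depending only on $\psi$. Then $\alpha(x,\cdot)$ and $\beta(\cdot,y)$ are injective on each coset of $D\mathbb Z^d$.

Interchanging $(x,u)$ with $(y,v)$ transposes the matrix and preserves the list of conditions. We use this symmetry throughout.

### Sufficiency

Assume $x\prec y$. After a finite splitting, assume that $x$ and $y$ each lie in one coset of $D\mathbb Z^d$.

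Put $Q=\max(2,p_y)$. Put $P=\max(2,p_x)$, except for the ordering $(x,y,u,v)$, where we put $P=\max(2,p_x,p_y)$. Conditions 1–4 allow us to raise the exponents to
$$
(p_x,p_v,p_y,p_u)=(P,P',Q,Q'),\qquad 2\le P,Q\le r.
$$
Here $P=2$ if $v\prec x$, and $Q=2$ if $u\prec y$. If $P=Q=2$, the Hilbert–Schmidt norm gives (5). Otherwise we reduce to two orderings.

* Suppose $y\prec u$. Minkowski's inequality reduces to the ordering $(x,v,y,u)$. When $v\prec x$, this uses $P=P'=2$. When $v$ must pass $u$, it uses $P'\le Q'$.
* Suppose $u\prec y$. Then $Q=2<P$, so $x\prec v$. Move $v$ inward until it follows $x$. Since $p_u=p_y$, we arrive at $(x,v,y,u)$ or $(u,x,v,y)$.

For the ordering $(x,v,y,u)$, write
$$
A(c)=\sum_{y,u}U_{y,u}B_{y,u}V_y^*,\qquad B_{y,u}=\sum_{x,v}c_{x,y,u,v}E_{x,\,v+\beta(x,y)},
$$
where $U_{y,u}e_x=e_{(x,u+\alpha(x,y))}$ and $V_ye_\eta=e_{(y,\eta)}$. Apply Lemma 11(b) to $A(c)^*$, with $(a,k)=(y,u)$ and exponent $Q$. Then apply it to each $B_{y,u}$, with $(a,k)=(x,v)$ and exponent $P$. The orthogonality hypotheses follow from the injectivity of $\alpha(x,\cdot)$ and $\beta(\cdot,y)$.

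For the ordering $(u,x,v,y)$ we have $p_u=p_y=2$. Apply Lemma 11(a) in $y$. For fixed $y$, apply Lemma 11(b) with $(a,k)=(x,v)$ to the column vectors
$$
B_{x,v}=\sum_uc_{x,y,u,v}\,e_{u+\alpha(x,y)}.
$$
Their Schatten norms are the $\ell^2_u$ norms of $c$. This proves (5).

### Necessity of conditions 1–3

We test (5) on indicators of sets. Coordinates not mentioned are zero.

* Taking $L$ values of $u$ gives a column of $L$ ones. So $p_u\le2$.
* Taking $L$ values of $x\in D\mathbb Z^d$ gives an identity matrix of size $L$. So $p_x\le r$.
* Taking $L$ values of $x$, with $v=-\beta(x,0)$, gives a column of $L$ ones. If $v\prec x$, the mixed norm is $L^{1/p_x}$. So $p_x\le2$ in that case.
* Letting $x$ and $v+\beta(x,0)$ range over $\{1,\dots,L\}^d$ gives a matrix of ones of norm $L^d$. Both $x$ and $v$ stay in cubes of side $O(L)$. So $1/p_x+1/p_v\ge1$.

Symmetry gives the remaining parts of conditions 1–3.

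### Necessity of condition 4

Consider the ordering $(x,y,u,v)$. We find arbitrarily large grids on which $\gamma$ behaves like the gradient of a bilinear phase. All $O(1)$ terms below are independent of $L$ and $D$.

Put $\omega=De_1$. By the bi-Lipschitz bijectivity, there are points $x(k)\in\mathbb Z^d$, $k\in\mathbb N$, with
$$
\beta(x(k),0)=k\omega+O(1).
$$
They are distinct because $D$ is large.

Fix $L$, and let $B$ be a sufficiently large constant depending only on $\psi$. Colour $k$ by the function
$$
y\longmapsto\gamma(x(k),y)-\gamma(x(k),0),\qquad y\in\mathbb Z^d,\ |y|\le BDL .
$$
Since $\gamma$ is Lipschitz and integer-valued, there are finitely many colours. By van der Waerden's theorem, there is a monochromatic progression $k_0+iq$, $1\le i\le L$, with $q\ge1$. Put $x_i=x(k_0+iq)$.

By bi-Lipschitz bijectivity again, there are distinct $y_1,\dots,y_L\in\mathbb Z^d$ with $|y_j|\le BDL$ and
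$$
\alpha(x_1,y_j)-\alpha(x_1,0)=j\omega+O(1).
$$
Because all $x_i$ have the same colour,
$$
\alpha(x_i,y_j)=\alpha_i+j\omega+O(1),\qquad \beta(x_i,y_j)=\beta_j+iq\omega+O(1),
$$
where $\alpha_i=\alpha(x_i,0)$ and $\beta_j=\beta(x_1,y_j)-q\omega$.

Let $c$ be the indicator of the $L^2$ points $(x_i,y_j,u_{ij},v_{ij})$, where
$$
\begin{aligned}
u_{ij}&=\alpha_i+i\omega-\alpha(x_i,y_j)=(i-j)\omega+O(1),\\
v_{ij}&=\beta_j+jq\omega-\beta(x_i,y_j)=(j-i)q\omega+O(1).
\end{aligned}
$$
Such a point has row $(x_i,\alpha_i+i\omega)$ and column $(y_j,\beta_j+jq\omega)$. So $A(c)$ is an $L\times L$ matrix of ones, and $\|A(c)\|_{S_r}=L$.

Split the points into boundedly many classes on which both $O(1)$ errors are constant. In each class:

* $v$ takes fewer than $2L$ values;
* $v$ determines $j-i$, and hence $u$;
* $y$ takes at most $L$ values;
* $(y,v)$ determines $x$.

Therefore $\|c\|_{\mathbf p}\lesssim L^{1/p_y+1/p_v}$, and (5) forces $1/p_y+1/p_v\ge1$. The ordering $(y,x,v,u)$ follows by symmetry. ∎
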